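\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\DeclareMathOperator{\lc}{lc}

\title[Vector fields commuting with a Newton system]{Polynomial vector fields commuting with a conservative Newton system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the polynomial vector fields on the plane that commute with the vector field $\delta$ of the equation $\ddot x=f(x)$, where $f$ is a polynomial over a field $K$ of characteristic zero. Nagloo, Ovchinnikov, and Thompson proved that, if $\deg f\geqslant 2$, each of them is $\delta$ multiplied by a polynomial in the Hamiltonian $H$. We give a self-contained proof that takes about a page. With $x$ and $H$ as the variables, commutation reduces to two scalar linear differential equations, and the theorem follows from four of their coefficients.
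\end{abstract}
\maketitle

\section{Introduction}

We revisit the problem of finding all polynomial vector fields that commute with a conservative Newton system. The problem is of interest because a planar system with a transversal commuting vector field can be solved by quadratures. Let $K$ be a field of characteristic zero and let $f\in K[x]$. Viewed as a derivation on $K[x,y]$, the vector field of $\ddot x=f(x)$ is
\begin{equation}\label{eq:delta}
\delta=y\frac{\partial}{\partial x}+f(x)\frac{\partial}{\partial y}.
\end{equation}
It annihilates the polynomial
\begin{equation}\label{eq:H}
H=y^2-2F,\qquad\text{where } F\in K[x],\quad F'=f,\quad F(0)=0.
\end{equation}
Hence the derivations that commute with $\delta$ form a $K[H]$-module. Nagloo, Ovchinnikov, and Thompson \cite[Theorem~3.1]{NOT} showed that $\delta$ generates this module whenever $\deg f\geqslant 2$. Our purpose is to give a short proof of their theorem, for the same $K$ and $f$.

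Over the real numbers, the question is tied to isochronous centers by the work of Villarini \cite{Villarini} and Sabatini \cite{Sabatini}. For nonlinear Newton systems with a center, the absence of a transversal commuting field goes back to Amel'kin \cite{Amelkin}; see \cite{NOT} for this history. On the algebraic side, Efimov, Petravchuk, and Sydorov \cite[Theorem~2]{EPS} proved that, for algebraically closed $K$, the centralizer of any non-zero Hamiltonian derivation on $K[x,y]$ is free of rank $1$ or $2$ over its ring of constants. That theorem does not say which rank occurs for \eqref{eq:delta}.

The only earlier proof of the full result that we know of is the original one. It expands a commuting derivation in powers of $y$ and obtains four families of triangular differential systems, whose size grows with the degree of the derivation. These are analyzed in nine lemmas. The hardest family requires a recursively defined sequence of polynomials, whose roots are found by constructing commuting derivations with fractional powers of $x$.

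We expand in powers of $H$ instead. The degrees in $x$ of the coefficients are then at most $\deg f$, however large the degree of the derivation is. Because of this bound, only the two highest powers of $H$ have to be examined, and no induction or auxiliary derivation is needed.

The individual tools are not new. The separation by parity in $y$ is taken from \cite{NOT}, where leading coefficients are also compared. Equation \eqref{eq:var} below is the classical variational equation, and using $x$ as its independent variable on an energy level is standard in differential Galois theory (see, for instance, \cite[Appendix~C]{AABD}). Working over $K[H]$ is familiar from the theory of Abelian integrals \cite{Gavrilov}, and our degree bounds are instances of the indicial equation at infinity. Our contribution is the observation that the bound on the degree in $x$ is incompatible with the top of the expansion in $H$ (Lemma~\ref{lem:even}).

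Section~\ref{sec:defs} restates commutation as a single equation and treats the case $\deg f\leqslant 1$, in which the conclusion of the theorem fails. Section~\ref{sec:main} contains the theorem and its proof. No result from the literature is used in either section.

\section{Terminology and preliminary observations}\label{sec:defs}

Throughout, $K$ is a field of characteristic $0$, $f\in K[x]$, and $\delta$, $F$, and $H$ are given by \eqref{eq:delta} and \eqref{eq:H}.

\begin{de}
A \emph{$K$-derivation} on $K[x,y]$ is a $K$-linear map from $K[x,y]$ to itself that satisfies the Leibniz rule. Two $K$-derivations are \emph{transversal} if they are linearly independent over $K(x,y)$.
\end{de}

A $K$-derivation is determined by its values at $x$ and $y$, and these can be chosen freely.

\begin{proposition}\label{prop:var}
Let $\gamma$ be a $K$-derivation on $K[x,y]$ and let $u=\gamma(x)$. Then $\gamma$ commutes with $\delta$ if and only if $\gamma(y)=\delta(u)$ and
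\begin{equation}\label{eq:var}
\delta^2(u)=f'u.
\end{equation}
\end{proposition}

\begin{proof}
The commutator $\delta\gamma-\gamma\delta$ is a $K$-derivation. Its values at $x$ and $y$ are $\delta(u)-\gamma(y)$ and $\delta(\gamma(y))-f'u$.
\end{proof}

The next observation is a special case of \cite[Proposition~2.1]{NOT}. It is needed only for the converse of the theorem.

\begin{proposition}\label{prop:linear}
If $\deg f\leqslant 1$, then $\delta$ commutes with a $K$-derivation transversal to it.
\end{proposition}

\begin{proof}
Take $u=f$ if $f\neq0$, and $u=x$ if $f=0$. Then \eqref{eq:var} holds, so $\gamma(x)=u$, $\gamma(y)=\delta(u)$ defines a derivation that commutes with $\delta$. The determinant $y\gamma(y)-f\gamma(x)$ equals $f'y^2-f^2$ in the first case and $y^2$ in the second, so it is non-zero.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}[Nagloo, Ovchinnikov, and Thompson]\label{thm:main}
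Suppose that
\begin{itemize}
\item $f\in K[x]$ has degree $n\geqslant 2$, and
\item $\gamma$ is a $K$-derivation on $K[x,y]$ with $\gamma\delta=\delta\gamma$.
\end{itemize}
Then $\gamma=q\cdot\delta$ for some $q\in K[H]$.
\end{theorem}

Together with Proposition~\ref{prop:linear}, the theorem gives the characterization announced in \cite{NOT}.

\begin{corollary}
The $K[H]$-module of all $K$-derivations on $K[x,y]$ that commute with $\delta$ has rank $1$ exactly when $\deg f\geqslant2$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $y^2=H+2F$, we have $K[x,y^2]=K[x,H]$, and this is a polynomial ring in the independent variables $x$ and $H$. We regard its elements as polynomials in $x$ with coefficients in $K[H]$. Thus, a prime denotes the derivative in $x$ \emph{with $H$ held constant}, and $\deg$ and $\lc$ denote the degree and the leading coefficient in $x$ over $K[H]$. On $K[x]$, all three have their usual meaning. In particular,
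\[
(H+2F)'=2f,\qquad \deg(H+2F)=n+1,\qquad \lc(H+2F)=\frac{2\lc(f)}{n+1}.
\]

Separating the even and odd powers of $y$, write
\[
u=\gamma(x)=a+yb,\qquad a,b\in K[x,H].
\]
Since $\delta(x)=y$, $\delta(y)=f$, and $\delta(H)=0$, every $g\in K[x,H]$ satisfies
\[
\delta(g)=yg'\qquad\text{and}\qquad \delta(yg)=(H+2F)g'+fg.
\]
Applying these two rules in succession, we get
\[
\delta^2(a)=(H+2F)a''+fa',\qquad
\delta^2(yb)=y\big((H+2F)b''+3fb'+f'b\big).
\]
By Proposition~\ref{prop:var}, $\delta^2(u)=f'u$. The parts of this equation that are odd and even in $y$ give, respectively,
\begin{align}
(H+2F)b''+3fb'&=0,\label{eq:odd}\\
(H+2F)a''+fa'-f'a&=0.\label{eq:even}
\end{align}

\begin{lemma}\label{lem:odd}
If $b\in K[x,H]$ satisfies \eqref{eq:odd}, then $b\in K[H]$.
\end{lemma}

\begin{proof}
Suppose $m=\deg b\geqslant1$. The coefficient of $x^{m+n-1}$ on the left-hand side of \eqref{eq:odd} is
\[
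\left(\frac{2m(m-1)}{n+1}+3m\right)\lc(f)\lc(b).
\]
The first factor is a positive rational number, so this coefficient is non-zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:even}
If $a\in K[x,H]$ satisfies \eqref{eq:even}, then $a=0$.
\end{lemma}

\begin{proof}
Suppose $a\neq0$ and let $m=\deg a$. The coefficient of $x^{m+n-1}$ on the left-hand side of \eqref{eq:even} is
\[
\left(\frac{2m(m-1)}{n+1}+m-n\right)\lc(f)\lc(a).
\]
For $m>n$, the first factor would be a positive rational number. Therefore
\begin{equation}\label{eq:bound}
\deg a\leqslant n.
\end{equation}

Now write $a=a_kH^k+\dots+a_0$ with $a_i\in K[x]$ and $a_k\neq0$, and set $a_{-1}=0$. The coefficient of $H^{k+1}$ in \eqref{eq:even} gives $a_k''=0$, so $e=\deg a_k$ is $0$ or $1$. The coefficient of $H^k$ then gives
\[
a_{k-1}''=f'a_k-fa_k'.
\]
On the right-hand side, $x^{n+e-1}$ has coefficient $(n-e)\lc(f)\lc(a_k)$, which is non-zero because $n\geqslant2>e$. Hence $x^{n+e+1}$ occurs in $a_{k-1}$. It follows that $k\geqslant1$ and $\deg a\geqslant n+1$, which contradicts \eqref{eq:bound}.
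\end{proof}

By the two lemmas, $\gamma(x)=by$ with $b\in K[H]$. Proposition~\ref{prop:var} now gives $\gamma(y)=\delta(by)=bf$. Thus $\gamma=b\cdot\delta$, and we take $q=b$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AABD}
P.~B. Acosta-Hum\'anez, M.~Alvarez-Ram\'irez, D.~Bl\'azquez-Sanz, and J.~Delgado,
\emph{Non-integrability criterium for normal variational equations around an integrable subsystem and an example: the Wilberforce spring-pendulum},
arXiv:1104.0312 (2011).

\bibitem{Amelkin}
V.~V. Amel'kin,
\emph{On the question of the isochronism of the center of two-dimensional analytic differential systems} (in Russian),
Differ. Uravn. \textbf{13} (1977).

\bibitem{EPS}
D.~I. Efimov, A.~P. Petravchuk, and M.~S. Sydorov,
\emph{Centralizers of Jacobian derivations},
arXiv:2311.04866 (2023).

\bibitem{Gavrilov}
L.~Gavrilov,
\emph{Petrov modules and zeros of Abelian integrals},
Bull. Sci. Math. \textbf{122} (1998), 571--584.

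\bibitem{NOT}
J.~Nagloo, A.~Ovchinnikov, and P.~Thompson,
\emph{Commuting planar polynomial vector fields for conservative Newton systems},
arXiv:1802.00831 (2018).

\bibitem{Sabatini}
M.~Sabatini,
\emph{Characterizing isochronous centres by Lie brackets},
Differential Equations Dynam. Systems \textbf{5} (1997), 91--99.

\bibitem{Villarini}
M.~Villarini,
\emph{Regularity properties of the period function near a center of a planar vector field},
Nonlinear Anal. \textbf{19} (1992), 787--803.

\end{thebibliography}
\end{document}
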